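# Large deviations for a slowed RW driven by symmetric exclusion: all scalings and all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric exclusion process runs at rate $n^2$ on a torus of side $n$ and drives a random walk (RW) which jumps at rate $\lambda$. Avena, Jara and Völlering proved a path large deviation principle (LDP) for $d=1$ and $\lambda=n$. We prove the path LDP, and identify the rate function, in all other regimes with $1\ll\lambda\ll n^2$ and in every dimension. In $d=2$ there is a transition at $\lambda\asymp n^2/\log n$, where the walk starts to use traps of explicit cost. In $d=1$, for $\lambda\gg n$, the rate function is given by a cell problem for density perturbations which travel with the walk.

## 1. Introduction

### 1.1 Background

The symmetric exclusion process mixes slowly, and this makes the large deviations of a walk driven by it hard to describe. Laws of large numbers for the one-dimensional walk were proved in [HS, HKT], and slowing the walk down has subexponential cost [AHR].

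More is known when the walk is slow compared with the environment. On a circle of $n$ sites, with rate $n^2$ for the exclusion process and rate $n$ for the walk, the law of large numbers is in [AFJV]. Avena, Jara and Völlering [AJV] proved the corresponding LDP, with rate function
$$\inf_\pi\{\mathcal I_{\rm rw}(x|\pi)+\mathcal I_{\rm ex}(\pi)\}.$$
Here $\mathcal I_{\rm ex}$ is the cost of the macroscopic density $\pi$, found in [KOV], and $\mathcal I_{\rm rw}$ is the Poissonian cost of the path $x$ in that density. This formula belongs to one scaling in one dimension. We determine what replaces it for every other slowdown and dimension.

### 1.2 The model and results at a glance: an example

Let the walk have a drift along $e_1$ on occupied sites and the opposite drift on empty sites, with total jump rate $\lambda$. Start the environment from a Bernoulli measure of density $\rho\ne\frac12$. Write $L(a,v)$ for the cost of velocity $v$ for the homogeneous walk whose rates are averaged at density $a$. At speed $\lambda$, the cost per unit time of a mean velocity $v$ is as follows.

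| $d$ | Jump rate | Cost of mean velocity $v$ |
|---|---|---|
| $1$ | $\lambda\ll n$ | $L(\rho,v)$ |
| $1$ | $\lambda=n$ | given by [AJV] |
| $1$ | $n\ll\lambda\ll n^2$ | $\min_aL(a,v)$ |
| $2$ | $\lambda\ll n^2/\log n$ | $L(\rho,v)$ |
| $2$ | $\lambda n^{-2}\log n\to\kappa\in(0,\infty]$, $\lambda\ll n^2$ | $\inf_{0<p\le1}\{pL(\rho,v/p)+(1-p)\Gamma_\kappa(\rho)\}$ |
| $\ge3$ | $\lambda\ll n^2$ | $L(\rho,v)$ |

The quantity
$$\Gamma_\kappa(\rho)=\min_{0\le a\le1}\Big\{L(a,0)+\frac{2\pi}{\kappa}\big(\arcsin\sqrt a-\arcsin\sqrt\rho\,\big)^2\Big\}\tag{1}$$
is the cost of waiting in a trap whose density $a$ is chosen optimally. Our main result, Theorem 2, treats whole paths, general local rates and non-equilibrium initial profiles.

### 1.3 Discussion

The replacement and energy estimates of [AJV] pass to equilibrium at a cost $e^{Cn}$, and then read the jump rates from the macroscopic density. The first step is too expensive when $\lambda\ll n^d$. The second is false for $\lambda\gg n$ in $d=1$ and for $\lambda\gtrsim n^2/\log n$ in $d=2$, where the relevant perturbations are macroscopically invisible.

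There are two main new steps. In the plane, we show that the walk makes no net displacement while it sees an atypical density (Lemma 9). On the line, we show that any stationary perturbation travelling with the walk can be replaced by compactly supported perturbations of a constant density (Lemma 10).

Several ideas come from earlier work. Arguing with laws of bounded relative entropy follows [DE], and the tilts of the environment are those of [KOV]. The arcsine cost and the logarithmic profile of a planar trap are due to Chang, Landim and Lee [CLL, LCL], who studied occupation times in equilibrium. We use flows and time-dependent reference measures as in Jara and Menezes [JM]. Lemma 9 was suggested by the circulation inequality of [BBM]. Our proofs do not use the theorem of [AJV].

Our hypotheses are narrower than those of [AJV] in two respects. The jump rates are strictly positive, and in the planar regime with traps the initial profile is Lipschitz. The walk without slowdown, $\lambda\asymp n^2$, is not treated.

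### 1.4 Organization of the article

Sections 2 and 3 contain the model and the results. Section 4 reduces the LDP to two statements and introduces the tilted measures. Sections 5 and 6 give the replacement and energy estimates. The upper bound is proved in Section 7 and the lower bound in Section 8.

## 2. The model

### 2.1 The environment and the random walk

Fix $d\ge1$, $T>0$ and a sequence $\lambda=\lambda_n$ such that
$$\lambda\to\infty,\qquad \gamma:=\lambda/n^2\to0 .$$
We use microscopic time $s\in[0,T_n]$, where $T_n=n^2T$.

The process $\eta_s$ on $\mathbb Z^d/n\mathbb Z^d$ exchanges the occupation variables across each edge at rate one. Configurations are extended periodically to $\mathbb Z^d$. Fix a continuous $u_0:\mathbb T^d\to(0,1)$. The initial law is the product measure whose density at $x$ is the mean of $u_0$ over the cube of side $1/n$ centred at $x/n$. Let $\bar u_s=\mathbb E\eta_s$, and let $u$ solve $\partial_tu=\Delta u$ with $u(0,\cdot)=u_0$. Then $\bar u_s(x)-u(s/n^2,x/n)\to0$ uniformly.

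For each of the $2d$ unit vectors $e$, let $c_e$ be a strictly positive local function. The walk $X_s\in\mathbb Z^d$ starts at $0$ and jumps by $e$ at rate $\gamma c_e(\tau_{X_s}\eta_s)$, where $\tau_x$ is the shift. We study
$$x^n_t=X_{n^2t}/\lambda,\qquad t\in[0,T].$$
The law of $(\eta,X)$ is $\mathbb P$, and the law of $\eta$ is $\mathbb P^{\rm ex}$.

### 2.2 Some notation

Let $\nu_a$ be the Bernoulli measure of density $a$, and put $\bar f(a)=\int f\,d\nu_a$. Define $\chi(a)=a(1-a)$, $\sigma(a)=\arcsin\sqrt a$ and
$$H(a,\theta)=\sum_e\bar c_e(a)\big(\exp(\theta\cdot e)-1\big),\qquad L(a,w)=\sup_\theta\{\theta\cdot w-H(a,\theta)\}.$$
The function $L\ge0$ is convex and superlinear in $w$. At the optimal $\theta$ the tilted rates are at most $C(1+|w|)$, so
$$|L(a,w)-L(a',w)|\le C|a-a'|(1+|w|).\tag{2}$$

We write $\eta(B)$ for the mean of $\eta$ over a set $B$, and $\eta^m(x)$ when $B$ is the cube of radius $m$ about $x$. Edges $b=(x,y)$ are oriented in the positive direction. We put $\nabla_bf=f(y)-f(x)$ and $\alpha_b=(\eta(x)-\eta(y))^2$. A superscript $b$ denotes composition with the exchange across $b$. For a law $p$ on configurations, $\langle\cdot\rangle$ is the expectation and
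$$\mathcal D^\circ_b(p)=\tfrac12\sum_\eta\big(\sqrt{p^b(\eta)}-\sqrt{p(\eta)}\big)^2 .$$

### 2.3 Known facts

**(F1)** Let $P_s=e^{s\Delta}$ be the discrete heat semigroup, with kernel $p_s$. On $\mathbb Z^d$,
$$|\nabla^jp_s(x)|\le C(1+s)^{-(d+j)/2}e^{-|x|/\sqrt{1+s}},\qquad j=0,1,2.$$
The kernel on the torus is the sum over translates.

**(F2)** The extremal invariant laws of symmetric exclusion on $\mathbb Z^d$ are the $\nu_a$. From any product or deterministic initial law, $\mathbb E\prod_{x\in A}\eta_s(x)\le\prod_{x\in A}\mathbb E\eta_s(x)$, and the same holds for holes [Li, Chapter VIII.1]. Hoeffding's argument then gives, for weights $w\ge0$,
$$\mathbb P\big(|w\cdot(\eta_s-\mathbb E\eta_s)|>\delta\big)\le2\exp(-2\delta^2/\|w\|_2^2).$$

**(F3)** Exclusion in a cube $B$ of side $R$ has logarithmic Sobolev constant $O(R^2)$, uniformly in the number of particles [Y]. Hence the marginal of $p$ on $B$ has entropy at most $CR^2\sum_{b\subset B}\mathcal D_b^\circ(p)$ relative to the exchangeable law with the same distribution of the particle number.

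**(F4)** Let $d=1$ and $\delta\le1$. Between any two configurations with the same number of particles, the transition probability in time $\delta n^2$ is at least $e^{-Cn/\delta}$. This follows from (F3) and the two-set bound of [MOS]. For a stationary reversible chain with logarithmic Sobolev constant $C_0$, that bound gives probability at least $\exp\{-4A/(1-e^{-4s/C_0})\}$ to starting in one set of measure $e^{-A}$ and lying in another such set at time $s$.

## 3. Main results: large deviations

### 3.1 The effective cost for $d\ge2$

If $d=2$, assume that $\gamma\log n\to\kappa\in[0,\infty]$. If $d\ge3$, put $\kappa=0$. Define $\Gamma_\kappa$ by (1) for $\kappa>0$, so that $\Gamma_\infty=\min_aL(a,0)$, and put $\Gamma_0=+\infty$. Let
$$\bar H_t(\theta)=\inf_{\psi\in C^\infty(\mathbb T^d)}\max_zH\big(u(t,z),\theta+\nabla\psi(z)\big),\qquad \bar\Gamma_t=\min_z\Gamma_\kappa(u(t,z)).$$
For $t>0$, periodic homogenization [LPV, CIPP] identifies the Legendre transform of $\bar H_t$ as
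$$\bar H_t^*(v)=\lim_{\tau\to\infty}\frac1\tau\inf\Big\{\int_0^\tau L(u(t,\xi_r),\dot\xi_r)\,dr:\ \xi_0=0,\ \xi_\tau=\tau v\Big\}.\tag{3}$$
Let $\bar L_t$ be the Legendre transform of $\max\{\bar H_t,-\bar\Gamma_t\}$. It equals $\bar H_t^*$ if $\kappa=0$, and otherwise
$$\bar L_t(v)=\inf_{0<p\le1}\big\{p\bar H_t^*(v/p)+(1-p)\bar\Gamma_t\big\}.\tag{4}$$

### 3.2 The effective cost for $d=1$

Here we use the normalization $c_++c_-=1$ of [AJV]. For a height function $h(t,z)$, whose slope $h_z$ is a density, and for a path $\xi$, set
$$\mathcal A_\tau(h,\xi)=\int_0^\tau\!\!\int_{\mathbb R}\frac{(h_t-h_{zz})^2}{4\chi(h_z)}\,dz\,dt+\int_0^\tau L\big(h_z(t,\xi_t),\dot\xi_t\big)\,dt .$$

A *pattern* with *background* $c\in(0,1)$ is a triple $(\tau,h,\xi)$ with $h-cz\in C_c^\infty((0,\tau)\times\mathbb R)$, $0<h_z<1$, and $\xi$ polygonal with $\xi_0=0$. Its *velocity* is $\xi_\tau/\tau$ and its *cost* is $\mathcal A_\tau/\tau$. For $m\in(0,1)$ and $v\ne0$, define
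$$\hat L(m,v)=\inf\Big\{\sum_ip_iA_i:\ p_i>0,\ \sum_ip_i=1,\ \sum_ip_iw_i=v,\ \sum_ip_iw_ic_i=mv\Big\}.\tag{5}$$
The infimum runs over finite families of patterns with backgrounds $c_i$, costs $A_i$, and velocities $w_i$ satisfying $w_iv>0$.

**Lemma 1.** *The function $\hat L$ extends continuously to $[0,1]\times\mathbb R$, with $\hat L(m,0)=\Gamma_\infty$. It is convex in $v$. On each of $\{v\ge0\}$ and $\{v\le0\}$ it is a convex function of $(v,mv)$. For some $\theta_*\in\mathbb R$,*
$$\Gamma_\infty+\theta_*v\le\min_aL(a,v)\le\hat L(m,v)\le L(m,v).\tag{6}$$

*Proof.* The function $H$ is affine in $\bar c_+(a)$, which ranges over an interval. So $L$ is jointly convex in $(\bar c_+,w)$, and $\min_aL(a,\cdot)$ is convex. A subgradient at $0$, Jensen's inequality and the flat pattern give the three inequalities in (6).

Next we show that
$$\hat L(m,v)\le(1-|v|)\Gamma_\infty+C|v|,\qquad 0<|v|<1.$$
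Given $a\in(0,1)$, choose $\phi\in C_c^\infty$ with $\phi'(0)=a-m$ and $0<m+\phi'<1$. Resting at $0$ in the profile $mz+r\phi(z/r)$ costs $L(a,0)+O(1/r)$ per unit time. Creating and removing this profile has a fixed finite cost. Rest for a time $(1-|v|)\tau$, and then move at unit speed through the flat profile. Letting $\tau\to\infty$ and then $r\to\infty$ proves the bound.

By mixing families of patterns, $\hat L$ is convex in $(v,y)=(v,mv)$ on the cone $\{0<y<v\}$. Its closure is finite on the closed cone. It is continuous there because the cone is polyhedral [R, Theorem 10.2]. The bounds above give the value $\Gamma_\infty$ at the vertex. The same holds for $v<0$, and (6) gives convexity across $v=0$. ∎

### 3.3 Large deviations for the random walk

**Theorem 2.** *In each of the following cases, $x^n$ satisfies an LDP in the Skorohod space $D([0,T];\mathbb R^d)$ with speed $\lambda$ and good rate function $I$. The function $I$ is infinite unless $x$ is absolutely continuous with $x_0=0$, and for such $x$ it is given below.*

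**(A)** *If $\lambda/n\to\beta<\infty$, with $\beta=0$ when $d=1$, then*
$$I(x)=\int_0^TL\big(u(t,\beta x_t),\dot x_t\big)\,dt .$$

**(B)** *Let $d\ge2$ and $\lambda/n\to\infty$, with $\kappa$ as in Section 3.1. If $\kappa>0$, assume that $u_0$ is Lipschitz. Then*
$$I(x)=\int_0^T\bar L_t(\dot x_t)\,dt .$$

**(C)** *If $d=1$, $\lambda/n\to\infty$ and $c_++c_-=1$, then*
$$I(x)=\inf_{m\in[0,1]}\int_0^T\hat L(m,\dot x_t)\,dt .$$

Up to passing to subsequences, these cases exhaust the range $1\ll\lambda\ll n^2$, apart from the regime $d=1$, $\lambda\asymp n$ of [AJV].

In (C), $m$ is the total density. Choosing it is free at speed $\lambda$, but it is conserved, which is why the infimum stands outside the integral. The table of Section 1.2 follows from Theorem 2 by contraction, convexity and (6).

## 4. Tilting measures and exponential martingales

### 4.1 Admissible laws

Write $\operatorname{Ent}$ for relative entropy. We use the entropy inequalities
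$$E_QF\le\operatorname{Ent}(Q|P)+\log E_Pe^F,\qquad Q(A)\le\frac{\operatorname{Ent}(Q|P)+\log2}{\log(1/P(A))}.\tag{7}$$
By the *entropy of a time interval* we mean the mean relative entropy of the evolution in that interval, given the past. By the chain rule, the entropies of disjoint intervals add up to at most the total entropy.

A sequence $Q=Q_n$ of laws of $(\eta,X)$ is *admissible* if $\operatorname{Ent}(Q|\mathbb P)=O(\lambda)$. A law of the environment alone is viewed as a law of the pair, by running the walk on it. We put
$$[\![F]\!]=\frac1{T_n}E_Q\int_0^{T_n}F_s\,ds .$$

For $0\le k<\lambda T$, let $s_k=k/\gamma$. Let $D_k$ be the displacement and $N_k$ the number of jumps of $X$ in $(s_k,s_{k+1}]$. Under $\mathbb P$ the $N_k$ are dominated by independent Poisson variables of bounded mean. So (7) gives, for admissible $Q$,
$$E_Q\sum_kN_k=O(\lambda),\qquad\lim_{K\to\infty}\limsup_n\frac1\lambda E_Q\sum_kN_k\mathbf 1_{\{N_k>K\}}=0 .\tag{8}$$
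In particular $x^n$ is tight under $Q$, with absolutely continuous limits.

Let $\mathbb P^\circ$ be the law under which $X$ is a simple random walk of rate $\gamma$, independent of $\eta$. Since $|\log d\mathbb P/d\mathbb P^\circ|\le C(\lambda+\sum N_k)$,
$$E_Q\operatorname{Ent}\big(Q(\eta\in\cdot\,|X)\,\big|\,\mathbb P^{\rm ex}\big)\le\operatorname{Ent}(Q|\mathbb P^\circ)=O(\lambda).\tag{9}$$

If $d\ge2$, then $\lambda=o(n^d)$. By (F2) and (7), for probability weights $w\le Cn^{-d}$ and uniformly in $s$,
$$\max_x|w(\cdot-x)\cdot(\eta_s-\bar u_s)|\to0\quad\text{in $Q$-probability.}\tag{10}$$

### 4.2 Reduction to two statements

We shall prove the following.

**(U)** If $Q$ is admissible and $x^n\to x$ in $Q$-probability, possibly along a subsequence, then $\liminf\lambda^{-1}\operatorname{Ent}(Q|\mathbb P)\ge I(x)$.

**(L)** If $x$ is polygonal and $\delta>0$, then $\liminf\lambda^{-1}\log\mathbb P(\|x^n-x\|_\infty<\delta)\ge-I(x)$.

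Applying (U) to $\mathbb P$ conditioned on slowly shrinking balls about $x$ gives the local upper bound. By Jensen's inequality and (2), the polygonal interpolations of a path $x$ have asymptotic cost at most $I(x)$. So (L) gives the local lower bound at every $x$. Poisson domination gives exponential tightness. Theorem 2 then follows from [DZ, Theorem 4.1.11 and Lemma 1.2.18].

### 4.3 The tilts

Let $\theta_s$ be bounded and predictable. The variable
$$\exp\Big\{\int\theta_s\cdot dX_s-\gamma\int\sum_ec_e(\tau_{X_s}\eta_s)\big(\exp(\theta_s\cdot e)-1\big)ds\Big\}\tag{11}$$
has mean one, even conditionally on the whole environment.

To tilt the environment by a deterministic field $E_b(s)=o(1)$, let particles cross $b$ at rate $1+E_b$ forwards and $1-E_b$ backwards. The entropy of this tilt is the expectation of
$$\frac{1+o(1)}2\int\sum_bE_b^2\alpha_b\,ds .\tag{12}$$
Under the tilted law, Duhamel's formula reads
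$$w\cdot\eta_s=P_{s-s_0}w\cdot\eta_{s_0}+\int_{s_0}^s\sum_b(E_b\alpha_b)(s')\,\nabla_bP_{s-s'}w\,ds'+M .\tag{13}$$
The martingale term has second moment at most $C\int_0^\infty\|\nabla P_rw\|_2^2\,dr\le C\|w\|_2^2$.

## 5. The replacement estimates

Put $\ell=\lfloor\gamma^{-1/4}\rfloor$. A *slow path* is a deterministic lattice-valued $Z$ with $|Z_s-Z_{s'}|\le C(1+\gamma|s-s'|)$. For $Z=X$ or a slow path, the local density is $a(s)=\eta_s^\ell(Z_s)$, and $a_k=a(s_k)$. Unless stated otherwise, $Z=X$. We also put $y_k=(k/\lambda,X_{s_k}/n)$ and $u_k=u(y_k)$.

### 5.1 Local averaging

**Lemma 3.** *Let $Q$ be admissible, let $Z$ be $X$ or a slow path, and fix $K$ and a local function $f$. If $k$ is chosen uniformly, then in probability*
$$\sup_{t\le K}\Big|\int_0^t\big\{f(\tau_{Z_{s_k}}\eta_{s_k+r/\gamma})-\bar f(a_k)\big\}dr\Big|+\int_0^K|a(s_k+r/\gamma)-a_k|\,dr\to0 .$$

*Proof.* First run the untilted environment from an arbitrary sequence of configurations $\eta$. Fix $K'\ge K$, and consider times $s\in[K'/\gamma,(K'+K)/\gamma]$ and sites $z$ in a bounded set. By (F1) and (F2):

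- $P_s\eta(z)$ varies by at most $CK/K'+o(1)$;
- $\eta^\ell_s(z)-P_s\eta(z)\to0$ in $L^2$;
- for fixed $m$, $\eta_s^m(z)-P_s\eta(z)$ has $L^2$ norm at most $Cm^{-d/2}+o(1)$.

Observe the process from a uniform time in $[r_1/\gamma,r_2/\gamma]$. Every local limit is a stationary exclusion process on $\mathbb Z^d$, hence a mixture of the ergodic processes with marginals $\nu_a$. For such a mixture, the average of $f-\bar f(\eta^m(0))$ over a time $\tau$ tends to zero in $L^1$ as $\tau,m\to\infty$.

Together with the third point, this shows that the average of $f(\tau_z\eta_s)-\bar f(P_s\eta(z))$ over $[r_1/\gamma,r_2/\gamma]$ tends to zero in probability. So the two quantities in the statement, computed from time $K'/\gamma$ at sites of the bounded set, are at most $CK^2/K'$ with probability tending to one. This holds uniformly in $\eta$.

Apply this conditionally on the past at time $s_{k-K'}$, with origin $Z_{s_{k-K'}}$. The entropy of $[s_{k-K'},s_{k+K}]$ is $O(K')$ on average over $k$. By (7), the exceptional event has vanishing $Q$-probability. By (8), the range of $Z$ over this interval is tight. Now let $K'\to\infty$. ∎

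Take $\theta_s=\theta_k$ on $(s_k,s_{k+1}]$ in (11), with $\theta_k$ bounded and measurable at time $s_k$. Use (7) conditionally on the environment, and then Lemma 3 and (8). With $Q^{\rm ex}$ the law of $\eta$ under $Q$, this gives
$$E_Q\sum_k\{\theta_k\cdot D_k-H(a_k,\theta_k)\}\le\operatorname{Ent}(Q|\mathbb P)-\operatorname{Ent}(Q^{\rm ex}|\mathbb P^{\rm ex})+o(\lambda).\tag{14}$$

### 5.2 The subcritical regimes

**Lemma 4.** *In case (A), and in case (B) with $\kappa=0$, every admissible $Q$ satisfies $E_Q\sum_k|a_k-u_k|=o(\lambda)$.*

*Proof.* The quantity $\mathfrak g=\int_0^{T_n}p_s(0)\,ds$ is $O(n)$, $O(\log n)$ or $O(1)$ for $d=1$, $d=2$ or $d\ge3$. In the present cases $\gamma\mathfrak g\to0$.

Fix $B>0$, sites $z_k$ and a sign for each $k$. On $(s_k,s_{k+1}]$ put $V_s=\pm B\gamma$ and $z(s)=z_k$. Let
$$G_s(x)=\int_s^{T_n}V_r\,p_{r-s}(x-z(r))\,dr .$$
Then $|G|\le B\gamma\mathfrak g=o(1)$ and $\partial_sG+\Delta G=-V_s\mathbf 1_{z(s)}$. Consequently
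$$\tfrac12\|G_0\|_2^2+\int\|\nabla G_s\|_2^2\,ds=\int V_sG_s(z(s))\,ds=o(\lambda).$$
By Dynkin's formula,
$$\int V_s(\eta_s-\bar u_s)(z(s))\,ds=G_0\cdot(\eta_0-\bar u_0)+M,$$
where the martingale $M$ jumps by at most $|\nabla_bG|$ at an exchange across $b$. The exponential moment of the left side is therefore at most $\exp\{C\|G_0\|_2^2+C\int\|\nabla G\|_2^2\}=e^{o(\lambda)}$, uniformly in the sites and signs.

Let $Y_k=\gamma\int_{s_k}^{s_{k+1}}(\eta_s-\bar u_s)(X_{s_k})\,ds$. Summing over the signs gives $\mathbb E^\circ\exp(B\sum|Y_k|)\le2^{\lambda T}e^{o(\lambda)}$. By (7) and (9), $E_Q\sum|Y_k|\le C\lambda/B+o(\lambda)$, with $C$ independent of $B$. Let $B\to\infty$ and apply Lemma 3 to $f=\eta(0)$. ∎

## 6. The energy estimate

Two regimes remain:
$$\text{(S1)}\ \ d=1,\ \lambda/n\to\infty;\qquad\qquad\text{(S2)}\ \ d=2,\ \kappa>0,\ u_0\text{ Lipschitz}.$$
Let $\mu_s=\nu_{1/2}$ in (S1). In (S2), let $\mu_s$ be the product measure with marginals $\bar u_s$. For a law $p=f^2\mu_s$ with $f\ge0$, put
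$$\mathcal D_b=\tfrac12\int(f^b-f)^2\,d\mu_s,\qquad\mathcal D=\sum_b\mathcal D_b .$$
In (S1) we have $\mathcal D_b^\circ=\mathcal D_b$. In (S2) we have $|\nabla\bar u_s|\le C/n$, so
$$\sqrt{\mathcal D_b^\circ}\le\sqrt{\mathcal D_b}+C/n .\tag{15}$$

### 6.1 Entropy controls energy

**Lemma 5.** *Assume (S1) or (S2). Uniformly over laws $\Pi$ of the environment, with marginals $\Pi_s$,*
$$\int_0^{T_n}\mathcal D(\Pi_s)\,ds\le(1+o(1))\operatorname{Ent}(\Pi|\mathbb P^{\rm ex})+o(\lambda).$$

*Proof.* For a bounded potential $V_s(\eta)$, define $f_s$ by $f_s(\eta)\mu_s(\eta)=\mathbb E[e^{\int_0^sV};\eta_s=\eta]$. The exclusion generator $\mathcal L$ is symmetric for the counting measure. Hence
$$\frac d{ds}\int f_s^2\,d\mu_s=\int(2V_s+\Xi_s)f_s^2\,d\mu_s-\sum_b\int(f_s^b-f_s)^2d\mu_s,\qquad\Xi_s=\frac{(\mathcal L-\partial_s)\mu_s}{\mu_s}.$$

In (S1), $\Xi=0$ and $\|f_0\|_{L^2(\mu_0)}\le2^n=e^{o(\lambda)}$.

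In (S2), $f_0=1$. Put $\omega_x=(\eta(x)-\bar u_s(x))/\chi(\bar u_s(x))$. Then $\mu_s^b/\mu_s=(1+\omega_x\nabla_b\bar u_s)(1-\omega_y\nabla_b\bar u_s)$. The linear terms cancel against $\partial_s\mu_s$, leaving
$$\Xi_s=-\sum_{b=(x,y)}(\nabla_b\bar u_s)^2\omega_x\omega_y .$$

Extend each edge $b$ to a straight segment of $m=\lfloor\sqrt n\rfloor$ sites. Its endpoints can be moved to any two distinct sites $x',y'$ of the segment by adjacent exchanges, using each edge at most twice. An exchange across $b'$ changes the expectation of a bounded function by at most $C\sqrt{\mathcal D^\circ_{b'}}$. Thus
$$|\langle\omega_x\omega_y-\omega_{x'}\omega_{y'}\rangle|\le Cm/n+C\sum_{b'\text{ in the segment}}\sqrt{\mathcal D_{b'}} .$$
The mean of $\omega_{x'}\omega_{y'}$ over distinct pairs is at least $-C/m$. It follows that
$$\langle\Xi_s\rangle\le C\Big(\frac1m+\frac mn+\frac mn\sqrt{\mathcal D}\Big)\le2\epsilon_n(1+\mathcal D),\qquad\epsilon_n=O(n^{-1/2}).$$
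Here $\epsilon_nT_n=o(\lambda)$, because $\kappa>0$.

In both regimes, Gronwall's inequality now gives
$$\log\mathbb Ee^{\int V}\le\int_0^{T_n}\sup_p\{\langle V_s\rangle-(1-\epsilon_n)\mathcal D(p)\}\,ds+o(\lambda).$$
Insert this in (7) and optimize over $V_s$. Since $\mathcal D$ is convex and continuous in $p$, it equals its double Legendre transform, and the lemma follows. ∎

By (9), if $Q$ is admissible and $\mathcal D$ is computed for the law of $\eta_s$ given $X$, then
$$[\![\mathcal D]\!]=O(\gamma).\tag{16}$$
The same bound holds without the conditioning.

### 6.2 One-block and two-blocks estimates

For any function $G$ and any edge $b=(x,y)$,
$$\langle G\,(\eta(x)-\eta(y))\rangle\le\big(2\mathcal D_b^\circ\,\langle G^2\alpha_b\rangle\big)^{1/2}+C\|G^b-G\|_\infty .\tag{17}$$
If $G=G^b$, the left side equals $\frac12\sum G(\eta(x)-\eta(y))(p-p^b)$, and (17) is the Cauchy–Schwarz inequality. In general, replace $G$ by $(G+G^b)/2$.

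In $d=2$, fix a large constant $C_0$. A *probe at scale $R$* is a function $U=(w-w')\cdot\eta$, where $w,w'\le C_0R^{-2}$ are probability weights supported in a common square of side $C_0R\le n$.

**Lemma 6.** *The following hold for every law $p$.*

*(a) Let $B$ be a cube of side $R$ and let $|w_b|\le C_0R^{-d}$. For every $\delta>0$,*
$$\Big\langle\Big|\sum_{b\subset B}w_b\big\{\alpha_b-2\chi(\eta(B))\big\}\Big|\Big\rangle\le\delta+C_\delta\Big(R^{2-d}\sum_{b\subset B}\mathcal D^\circ_b+R^{-d}\Big).$$

*(b) In (S1), let $B,B'$ be intervals of length at least $m$, contained in an interval $J$. Then*
$$\langle(\eta(B)-\eta(B'))^2\rangle\le C|J|\sum_{b\subset J}\mathcal D_b+C/m .$$

*(c) In (S2), take a finite family of probes at dyadic scales, with at most $C_02^q$ probes at each scale. Suppose that the squares of any one scale cover each site at most $C_0$ times. Then*
$$\sum_U\langle U^2\rangle\le C(1+q)\mathcal D+C\sum_U\big(R_U^{-1}+R_U^2/n^2\big).$$

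*Proof.* (a) Under $\nu_a$, the sum with $a$ in place of $\eta(B)$ exceeds $\delta$ in absolute value with probability at most $Ce^{-c_\delta R^d}$. Conditioning on $\eta(B)=a$ costs a polynomial factor. Now use (F3) and (7).

(b) Write $U=\eta(B)-\eta(B')=\sum_{b\subset J}\iota_b(\eta(x)-\eta(y))$, with $|\iota_b|\le1$. Apply (17) with $G=\iota_bU$ and sum over $b$. At most four edges change $U$, each by at most $2/m$.

(c) Transport $w$ to $w'$ by the product coupling, first horizontally and then vertically. This writes
$$U=\sum_b\iota_U(b)(\eta(x)-\eta(y)),$$
with $|\iota_U|\le C/R_U$ supported in the square of $U$. Let $G_b=\sum_U\iota_U(b)U$. Let $G^j$ be the part of $G$ coming from scale $2^j$, and let $S_j$ be the sum of $U^2$ at that scale. Then
$$\|G^j\|_2\le C\sqrt{S_j},\qquad\|G^j\|_\infty\le C2^{-j}\sqrt{S_j},\qquad\|G^j\|_1\le C2^{j+q/2}\sqrt{S_j}.$$
Hence
$$|G^j\cdot G^{j'}|\le C\min(1,2^{q/2-|j-j'|})\sqrt{S_jS_{j'}},\qquad\text{so}\qquad\sum_bG_b^2\le C(1+q)\sum_UU^2 .$$
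Put $S=\sum_U\langle U^2\rangle$. Summing (17) over $b$ and using (15),
$$S\le C\sqrt{(1+q)\mathcal DS}+C\sum_U\frac{R_U}n\langle U^2\rangle^{1/2}+C\sum_UR_U^{-1}.$$
This implies (c). ∎

### 6.3 Local limits in one dimension

Assume (S1). Let $\mathsf h_s(x)$ be a height function for $\eta_s$. That is, $\mathsf h_s(x+1)-\mathsf h_s(x)=\eta_s(x)$, and $\mathsf h_s(x)$ changes by $-1$ or $+1$ when a particle crosses $(x-1,x)$ to the right or to the left. Interpolate linearly in $x$.

Let $S$ be uniform on $[n^2t',n^2t'']$, where $t'<t''$ are fixed. For $Z=X$ or a slow path, put
$$h^n(t,z)=\gamma\big[\mathsf h_{S+t/\gamma^2}(Z_S+z/\gamma)-\mathsf h_S(Z_S)\big],\qquad\xi^n_t=\gamma\big(Z_{S+t/\gamma^2}-Z_S\big).$$
Let $\alpha^n(dt,dz)$ be the measure $\gamma\sum_x\alpha_{(x,x+1)}(\eta_{S+t/\gamma^2})\,dt\,\delta_{\gamma(x-Z_S)}(dz)$. In these units the circle has length $\gamma n\to\infty$.

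For smooth $G$ with compact spatial support, the exponential martingale of the current has the form
$$\exp\frac1\gamma\Big\{\iint G\,h^n(dt,z)\,dz+\iint G_zh^n_z\,dz\,dt-\frac12\int G^2\,d\alpha^n+o(1)\Big\}.\tag{18}$$
Its product with (11) is again a martingale.

**Lemma 7.** *Let $Q$ be admissible. Along subsequences, $(h^n,\xi^n)$ converges in law, locally uniformly, to a continuous pair $(h,\xi)$. The limit is stationary under the shifts*
$$\mathsf S_t(h,\xi)=\big(h(t+\cdot,\xi_t+\cdot)-h(t,\xi_t),\ \xi_{t+\cdot}-\xi_t\big),$$
*and has the following properties.*

*(a) $E\int h_{zz}(0,z)^2dz<\infty$.*

*(b) Jointly with this convergence, $\alpha^n\to2\chi(h_z)\,dt\,dz$ vaguely, and $a(S+t/\gamma^2)\to h_z(t,\xi_t)$ in $L^1_{\rm loc}$.*

*(c) If $Z=X$ and the entropy of $[n^2t',n^2t'']$ is $(e_0+o(1))\lambda(t''-t')$, then $E\mathcal A_\tau(h,\xi)\le\tau e_0$.*

*Proof.* A window of rescaled length $\tau$ has mean entropy $O(\tau/\gamma)$. Doob's inequality for (18), applied with large multiples of $G$, shows that $t\mapsto\int G(z)h^n(t,z)\,dz$ is exponentially equicontinuous at speed $1/\gamma$, uniformly in the starting configuration. Also $0\le h^n_z\le1$. Tightness follows from (7) and (8). A shift by $t/\gamma^2=o(n^2)$ changes the law of $S$ by $o(1)$ in total variation, which gives stationarity.

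(a) Condition on $Z$, and apply Lemma 6(b) to consecutive intervals of length $\epsilon/\gamma$. Sum over any finite number of them, use (16), and average over the position of the grid. The result is
$$E\int\epsilon^{-4}\big(h(0,z+\epsilon)-2h(0,z)+h(0,z-\epsilon)\big)^2dz\le C,$$
uniformly in $\epsilon$.

(b) By Lemma 6(a,b) and (16), both quantities can be replaced by functions of the density in intervals of length $\epsilon/\gamma$. The mean error vanishes as $n\to\infty$ and then $\epsilon\to0$. These densities are continuous functions of $(h^n,\xi^n)$. By (a), $h_z(t,\cdot)$ is continuous for almost every $t$, so we may let $\epsilon\to0$.

(c) Take $G\in C_c^\infty((0,\tau)\times\mathbb R)$ and $\theta\in C^1[0,\tau]$. By (b) and Lemma 3, $\gamma$ times the logarithm of the product of (11) and (18) converges to
$$J_{G,\theta}=-\iint\{h(G_t+G_{zz})+\chi(h_z)G^2\}+\int\theta\,d\xi-\int H(h_z(t,\xi_t),\theta_t)\,dt .$$
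It is uniformly integrable by (8). The window has mean entropy $(\tau e_0+o(1))/\gamma$. So (7) gives $E\max_iJ_{G_i,\theta_i}\le\tau e_0$ for every finite family. The supremum over a countable dense family is $\mathcal A_\tau$, and monotone convergence ends the proof. ∎

## 7. The upper bound

### 7.1 Traps in two dimensions

**Lemma 8.** *Assume (S2) with $\kappa<\infty$. Every admissible $Q$ satisfies*
$$\frac{2\pi}\kappa E_Q\sum_k\big(\sigma(a_k)-\sigma(u_k)\big)^2\le\operatorname{Ent}(Q^{\rm ex}|\mathbb P^{\rm ex})+o(\lambda).$$

*Proof.* Let $K=\lfloor\sqrt\ell\rfloor$. By (8), the skeleton $(X_{s_{iK}})_i$ has Shannon entropy $O(\lambda K^{-1}\log K)=o(\lambda)$. Conditioning on it raises the mean entropy of the environment by at most this amount. For these conditional laws, Lemma 5 gives
$$T_n[\![\mathcal D]\!]\le\operatorname{Ent}(Q^{\rm ex}|\mathbb P^{\rm ex})+o(\lambda).\tag{19}$$
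At time $s$, place the origin at the latest point of the skeleton. For uniform $s$, it lies within distance $\ell$ of $X_s$ with probability tending to one.

Let $A$ be the potential kernel of $\mathbb Z^2$, normalized by $\Delta A=\mathbf 1_0$. By [LL, Theorem 4.4.4],
$$A(x)=\frac1{2\pi}\log|x|+\text{const}+O(|x|^{-2}).$$
Let $A_b$ be the mean of $A$ over the endpoints of $b$. Take a smooth nondecreasing $\vartheta$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define
$$w_j(x)=\sum_{y\sim x}(A(y)-A(x))\,\vartheta(A_{xy}-j),\qquad m_j=w_j\cdot\eta .$$
Since $A$ is harmonic off $0$, we may subtract $\vartheta(A(x)-j)$ from $\vartheta(A_{xy}-j)$. This shows that $0\le w_j\le Ce^{-4\pi j}$, with support in $|x|\asymp e^{2\pi j}$. The total mass of $w_j$ is the flux of $\nabla A$, which is one. With $k_j(b)=\vartheta(A_b-j)-\vartheta(A_b-j-1)$,
$$m_j-m_{j+1}=\sum_bk_j(b)\nabla_bA\,(\eta(x)-\eta(y)),\qquad\lim_{j\to\infty}\sum_bk_j(b)(\nabla_bA)^2=1 .$$

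Choose $j_0,j_1$ with $e^{2\pi j_0}\asymp\ell$ and $e^{2\pi j_1}\asymp\epsilon n$. Lemma 6(c) gives
$$\sum_{j_0\le j<j_1}[\![(m_j-m_{j+1})^2]\!]\le C\epsilon^2+o(1).$$
Applied conditionally on $X$, it also gives $[\![|m_{j_0}-a(s)|]\!]\to0$. By (10), $m_{j_1}$ is within $C\epsilon$ of $u(s/n^2,X_s/n)$ with probability tending to one.

Let $F$ be smooth with $4\chi F'^2\le1$, and put $W=F(m_{j_0})-F(m_{j_1})$. Taylor's formula gives
$$[\![W^2]\!]=\sum_b[\![G_b(\eta(x)-\eta(y))]\!]+O(\epsilon^2)+o(1),\qquad G_b=W\,\nabla_bA\sum_{j_0\le j<j_1}k_j(b)F'(m_j).$$
Apply (17) and (15). The error terms sum to $O(1/\ell)$ and $O(\epsilon)$ respectively.

Since $\sum_jk_j\le1$, we have $G_b^2\le W^2(\nabla_bA)^2\sum_jk_j(b)F'(m_j)^2$. By Lemma 6(a,c), the sum $\sum_bk_j(b)(\nabla_bA)^2\alpha_b$ differs from $2\chi(m_j)$ by a mean error $r_{n,\epsilon}$. This error is uniform in $j$, and vanishes as $n\to\infty$ and then $\epsilon\to0$. The Cauchy–Schwarz inequality now yields
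$$[\![W^2]\!]\le\Big\{\frac{\log n}{2\pi}[\![\mathcal D]\!]\big([\![W^2]\!]+Cr_{n,\epsilon}\big)\Big\}^{1/2}+C\epsilon+o(1).$$
Let $\epsilon\to0$, and then let $F\to\sigma$ uniformly. We obtain
$$[\![(\sigma(a(s))-\sigma(u(s/n^2,X_s/n)))^2]\!]\le\frac{\log n}{2\pi}[\![\mathcal D]\!]+o(1).$$
The lemma follows from Lemma 3, (19) and $\gamma\log n\to\kappa$. ∎

### 7.2 No transport at atypical densities

**Lemma 9.** *Assume (S2) and let $Q$ be admissible. Let $g:[t',t'']\times\mathbb T^2\times[0,1]\to\mathbb R^2$ be $\frac12$-Hölder in $(t,z)$ and Lipschitz in $a$, with $g(t,z,u(t,z))=0$. Then*
$$E_Q\Big|\sum_{t'\le k/\lambda<t''}g(y_k,a_k)\cdot D_k\Big|=o(\lambda).$$

*Proof.* We may take $[t',t'']=[0,T]$. Fix a small $\epsilon>0$, an integer $i_0$ and a power of two $K$. Put
$$R_j=K2^j,\qquad\delta_j=R_j^{-1/10}+(R_j/n)^{1/10}.$$
Let $j_0$ be the first $j$ with $R_j\ge\gamma^{-10}$, and let $j_1$ be the last with $R_j\le\epsilon n$.

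A *block of level $j$*, for $j_0\le j\le\log_2n$, is a dyadic interval $I$ of $2^j$ indices $k$, identified with the corresponding time interval. By (8) we may discard the last $O(n)=o(\lambda)$ indices, so that all blocks are complete. Write $I'$ for the parent of $I$, $s_I$ for its initial time, and $D_I$ for the displacement during $I$.

A block of level $j$ is *fast* if it contains more than $R_j$ jumps. It is *good* if neither it nor any ancestor is fast. The maximal fast blocks contain at most $2\sum_k(N_k-K/2)^+$ jumps in total. By (8), the mean of this number is at most $\epsilon_K\lambda+o(\lambda)$, where $\epsilon_K\to0$ as $K\to\infty$.

For a good block $I$ of level $j\le j_1$, let $B_I$ be the square of the grid $R_j\mathbb Z^2$ containing $X_{s_I}$. Put
$$m_I=\eta_{s_I}(B_I),\qquad g_I=g(s_I/n^2,X_{s_I}/n,m_I).$$
All estimates on the environment below are made conditionally on $X$, so that these squares are deterministic.

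*Step 1: densities vary slowly in time.* Let $j\le j_1$ and let $q\ge0$ satisfy $2^q\le\delta_j^{-3}$. Then
$$2^qR_j\le\min(R_j^{1.3},\epsilon^{0.7}n).$$
Let $J$ be a block of level $j+q$. Its parent lasts at most $2R_j^{1.4}$. In that time the heat flow changes the density of a square $B$ of side $R_j$ or $R_{j+1}$ by at most $CR_j^{-0.3}=o(\delta_j)$.

So, for $s,s'\in J'$, (F2) bounds the $\mathbb P^{\rm ex}$-probability of
$$|\eta_s(B)-\eta_{s'}(B)|>\delta_j/4,\tag{20}$$
given the past at time $s_{J'}$, by $4\exp(-cR_j^{1.8})$. By (7), its $Q$-probability given $X$ is at most $\pi_J=C(1+\mathsf e_{J'})R_j^{-1.8}$. Here $\mathsf e_{J'}$ is the entropy of $J'$ for the conditional law of the environment. By (9),
$$E_Q\sum_J2^{j+q}\pi_J\le C\lambda R_j^{-1/2}.\tag{21}$$

*Step 2: telescoping over the levels.* Let $s$ lie in a good block $I$ of level $j_0$. Then $a(s)-\eta_s(B_I)$ is a sum of $O(\log(1/\gamma))$ probes, one at each scale between $\ell$ and $R_{j_0}$. By Lemma 6(c) and (16), its mean square is at most
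$$C\log(1/\gamma)\big(\gamma+\ell^{-1}+R_{j_0}^2/n^2\big)\to0 .$$
With Step 1, Lemma 3 and (8), this lets us replace the sum in the lemma by $\sum g_I\cdot D_I$ over the good blocks of level $j_0$. The mean error is at most $C\epsilon_K\lambda+o(\lambda)$.

The same sum at level $j_1$ has mean absolute value at most $CK\epsilon\lambda+o(\lambda)$. This follows from (10) and $g(t,z,u(t,z))=0$.

Up to the contribution of the maximal fast blocks, the difference between these two sums is
$$\sum_{j_0\le j<j_1}\ \sum_{I\text{ good, of level }j}(g_I-g_{I'})\cdot D_I .\tag{22}$$
We have $|g_I-g_{I'}|\le C|m_I-m_{I'}|+C\delta_j$. Call a good block $I$ *$i$-marked* if $|m_I-m_{I'}|>2^{-i}$. Let $M_{ij}$ be the sum of $|D_I|$ over the $i$-marked blocks of level $j$. Since $\sum_j\delta_j\le C\epsilon^{1/10}+o(1)$, the mean absolute value of (22) is at most
$$C\epsilon^{1/10}\lambda+o(\lambda)+C\sum_{i\ge1}2^{-i}\sum_{j:\ \delta_j\le2^{-i}}E_QM_{ij}.\tag{23}$$

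*Step 3: a geometric inequality.* Fix $i$. Put $q=0$ if $i\le i_0$, and $q=3i$ otherwise. For a good block $J$ of level $j+q$, let $\mathsf n_J$ be the number of distinct squares $B_I$ among its $i$-marked sub-blocks of level $j$.

Run through the sub-blocks of $J$ in order. On meeting a marked one, skip to the end of the last marked block having the same square. Each skipped stretch has displacement at most $CR_j$, and each square is used at most once. Therefore
$$|D_J|\le\sum_{I\subset J\text{ unmarked}}|D_I|+CR_j\mathsf n_J .$$
Let $\Lambda_j$ be the sum of $|D_I|$ over all blocks of level $j$. It is nonincreasing in $j$ and at most $\sum_kN_k$. We obtain
$$M_{ij}\le\Lambda_j-\Lambda_{j+q}+CR_j\sum_J\mathsf n_J .\tag{24}$$

*Step 4: few squares are marked.* For a square $B$ of the grid $R_j\mathbb Z^2$, consider the probes $\eta(B)-\eta(B')$, where $B'$ is a square of the grid $R_{j+1}\mathbb Z^2$ within distance $R_{j+1}$ of $B$. If $I\subset J$ is marked and $s\in J$, then one of the probes of $B_I$ has absolute value at least $2^{-i-1}$ at time $s$, unless (20) occurs for $(B_I,s,s_I)$ or for $(B_{I'},s,s_{I'})$.

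At each time $s$, apply Lemma 6(c) to all these probes together. That is, take every $j$ with $\delta_j\le2^{-i}$, and all squares $B_I$ with $I\subset J$, where $J$ is the good block of level $j+q$ containing $s$, if there is one. There are at most $2^q$ squares at each scale. They do not wrap around the torus, by Step 1. Integrate against $\gamma\,ds$ and use (16) and (21):
$$4^{-i}E_Q\sum_j\sum_J2^{j+q}\mathsf n_J\le C\lambda\Big\{(1+q)\gamma+2^q\sum_j\big(R_j^{-1/2}+R_j^2/n^2\big)\Big\}.$$

Insert this in (24), and use $\sum_j(\Lambda_j-\Lambda_{j+q})\le q\sum_kN_k$. The last term of (23) is then at most
$$C\lambda\Big\{\sum_{i>i_0}i2^{-i}+K2^{i_0}\gamma+K\sum_{j_0\le j<j_1}\delta_j^{-1}\big(R_j^{-1/2}+R_j^2/n^2\big)\Big\}.$$
The last sum is at most $C\epsilon+o(1)$. Let $n\to\infty$, then $\epsilon\to0$, and finally $i_0,K\to\infty$. ∎

### 7.3 Proof of (U) in cases (A) and (B)

Let $\theta(t)$ be a step function. In case (A), take $\theta_k=\theta(k/\lambda)$ in (14). Lemma 4 gives
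$$\liminf\lambda^{-1}\operatorname{Ent}(Q|\mathbb P)\ge\int_0^T\{\theta\cdot\dot x_t-H(u(t,\beta x_t),\theta)\}\,dt .$$
The supremum over $\theta$ is $I(x)$.

In case (B), fix $\epsilon>0$. On each interval of a fine partition, choose a smooth $\psi$ such that $\Theta(t,z)=\theta(t)+\nabla\psi(z)$ satisfies
$$H(u(t,z),\Theta(t,z))\le\bar H_t(\theta(t))+\epsilon .$$
By Taylor's formula,
$$\Big|\sum_k\nabla\psi(X_{s_k}/n)\cdot D_k\Big|\le Cn+C\sum_kN_k\min(1,N_k/n),$$
and the right side has mean $o(\lambda)$. Hence
$$\lambda^{-1}E_Q\sum_k\Theta(y_k)\cdot D_k\to\int_0^T\theta\cdot\dot x\,dt .$$
If $\kappa=0$, take $\theta_k=\Theta(y_k)$ in (14) and apply Lemma 4.

If $\kappa>0$, let $\theta^\circ(a)$ be the minimizer of $H(a,\cdot)$. It is smooth in $a$, and $H(a,\theta^\circ(a))=-L(a,0)$. Take $\theta_k=\Theta(y_k)+g(y_k,a_k)$, where
$$g(t,z,a)=\min\big(1,|a-u(t,z)|/\delta\big)\big(\theta^\circ(a)-\Theta(t,z)\big).$$
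By Lemma 9, the term $g$ contributes $o(\lambda)$ to $E_Q\sum\theta_k\cdot D_k$. There are two cases for the Hamiltonian.

- If $|a_k-u_k|<\delta$, convexity gives $H(a_k,\theta_k)\le H(a_k,\Theta(y_k))\le\bar H_t(\theta)+2\epsilon$, provided $\delta$ is small.
- Otherwise, by (1), $H(a_k,\theta_k)=-L(a_k,0)\le-\bar\Gamma_t+\frac{2\pi}\kappa(\sigma(a_k)-\sigma(u_k))^2$.

The last term is absent when $\kappa=\infty$. When $\kappa<\infty$, Lemma 8 shows that its sum is absorbed by the entropy of the environment in (14).

For every $\kappa$ we conclude that
$$\liminf\lambda^{-1}\operatorname{Ent}(Q|\mathbb P)\ge\int_0^T\big\{\theta\cdot\dot x_t-\max(\bar H_t(\theta),-\bar\Gamma_t)\big\}dt-2\epsilon T .$$
Let $\epsilon\to0$ and optimize over $\theta$. ∎

### 7.4 From stationary limits to patterns

**Lemma 10.** *Let $(h,\xi)$ be stationary and ergodic under $(\mathsf S_t)$, with $0\le h_z\le1$, $E\int h_{zz}^2\,dz<\infty$ and $e:=E\mathcal A_1<\infty$. Suppose that $\xi_t/t\to w>0$ as $|t|\to\infty$, and that $h(0,z)/z\to c$ as $|z|\to\infty$. Then $e\ge\hat L(c,w)$.*

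*Proof.* Replace $h$ by $(1-\delta)h+\delta z/2$. By concavity of $\chi$ and (2), this raises $e$ by $O(\delta)$ at most. Since $\hat L$ is continuous, we may assume that $\pi:=h_z$ is bounded away from $0$ and $1$.

Write $\|\cdot\|$ for the norm in $L^2(P\otimes dz)$ at time zero, and put $F=h_t-h_{zz}$. Then $\|F\|$ and $\|h_t\|$ are finite. Let $\phi$ be a smooth even probability density supported in $[-1,1]$, and put $\phi_r=r^{-1}\phi(\cdot/r)$. Convolutions with $\phi_r$ are in space.

*Step 1: the density is flat on large parabolic boxes.* Put $\mathcal B=[-M^2r^2,M^2r^2]\times[-Mr,Mr]$. We claim that, for fixed $M$,
$$\sup_{\mathcal B}|\pi*\phi_r-c|\to0\quad\text{in probability as }r\to\infty .\tag{25}$$
At time zero this follows from $h(0,z)/z\to c$. Moreover
$$|\partial_t(\pi*\phi_r)(t,z)|\le Cr^{-2}\int_{z-r}^{z+r}|h_t| .$$
So it suffices to show that $r^{-2}\iint_{\mathcal B}|h_t|\to0$ in probability, for every $M$.

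Let $\Omega_0$ be the event that $|\xi_t|\ge w|t|/2$ for all $|t|\ge t_0$. Its probability is close to one for large $t_0$. By stationarity,
$$E\Big[\mathbf 1_{\Omega_0}\iint_{\mathcal B}|h_t|\Big]=E\int|h_t(0,z)|\,\mathsf O(z)\,dz,\qquad \mathsf O(z)=\int_{|t|\le M^2r^2}(\mathbf 1_{\Omega_0}\circ\mathsf S_t)\,\mathbf 1_{\{|z-\xi_t|\le Mr\}}\,dt .$$
Two times counted by $\mathsf O(z)$ differ by at most $\max(t_0,4Mr/w)$. So $\mathsf O\le Cr$ for large $r$. Also $\int\mathsf O\,dz\le Cr^3$, and hence $\|\mathsf O\|\le Cr^2$. The expectation is therefore at most
$$Cr\sqrt D\,\|h_t\|+Cr^2\|h_t\mathbf 1_{\{|z|>D\}}\|$$
for every $D$. This is $o(r^2)$, which proves (25).

*Step 2: removing the background.* Let $k=h-h*\phi_r$. Then
$$|k|\le r,\qquad\|k\|\le Cr^2\|h_{zz}\|,\qquad\|k_z\|\le Cr\|h_{zz}\| .$$
Let $\mathcal G$ be the set of points $(t,z)$ such that $|\pi*\phi_r-c|\le1/M$ throughout $(t,z)+\mathcal B$. Let $\zeta$ be the convolution of $\mathbf 1_{\mathcal G}$ with a fixed smooth probability kernel on $[-1,1]^2$, rescaled to $\mathcal B$. Then
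$$|\zeta_z|\le\frac C{Mr},\qquad|\zeta_t|+|\zeta_{zz}|\le\frac C{(Mr)^2},$$
and $|\pi*\phi_r-c|\le1/M$ wherever $\zeta>0$. By (25), $P(\zeta(0,z)=1)\to1$ for each $z$.

Put $\tilde h=cz+\zeta k$. We have
$$\tilde h_z=(1-\zeta)c+\zeta\pi+O(1/M),$$
$$\tilde h_t-\tilde h_{zz}=\zeta(F-F*\phi_r)+(\zeta_t-\zeta_{zz})k-2\zeta_zk_z .$$
For large $M$, the first line keeps $\tilde h_z$ away from $0$ and $1$. Since $\|F*\phi_r\|\to0$, the second line gives
$$\limsup_{r\to\infty}\|\tilde h_t-\tilde h_{zz}-F\|\le C/M .$$
By dominated convergence and (2), $E\mathcal A_1(\tilde h,\xi)\le e+C/M+o(1)$ as $r\to\infty$, with $C$ independent of $M$.

*Step 3: extracting a pattern.* Fix $M$ and $r$. The construction of $\zeta k$ commutes with the shifts, so the ergodic theorem applies to $\mathcal A_\tau(\tilde h,\xi)$.

Multiply $\zeta k$ by a time cutoff equal to one on $[2,\tau-2]$ and to zero outside $[1,\tau-1]$. The additional action has mean bounded in $\tau$. For large $\tau$, some realization therefore has $\xi_\tau/\tau$ close to $w$, and action per unit time at most $E\mathcal A_1(\tilde h,\xi)+o(1)$.

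For this realization, cut off far away in space and mollify. The densities stay away from $0$ and $1$. The time derivative and the second space derivative converge in $L^2$, and the density converges in $L^2_tL^\infty_z$. So the action converges, by (2) and dominated convergence. Finally replace $\xi$ by a fine polygonal interpolation, using Jensen's inequality.

We obtain patterns with background $c$, velocity tending to $w$, and cost at most $e+o(1)$. Continuity of $\hat L$ ends the proof. ∎

### 7.5 Proof of (U) in case (C)

The number of particles takes $n+1$ values, and $\log(n+1)=o(\lambda)$. Conditioning on a suitable value therefore preserves the convergence of $x^n$ and raises the entropy by $o(\lambda)$ at most. Along a subsequence, we may thus assume that the total density is deterministic, equal to $m_n\to m$.

Consider an interval $[t',t'']$ on which $x$ has mean velocity $v$. With $e_0$ as in Lemma 7(c), we show that
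$$e_0\ge\hat L(m,v).\tag{26}$$
Summing (26) over a partition, letting the mesh tend to zero and applying Fatou's lemma then gives (U). To simplify notation, take $[t',t'']=[0,T]$.

Let $(h,\xi)$ be a limit from Lemma 7. Then $E\xi_1=v$, so (6) proves (26) when $v=0$. By symmetry, assume that $v>0$.

*Step 1: ergodic limits.* The function $h(t,\cdot)-h(0,\cdot)$ is $1$-Lipschitz. Hence
$$\sup_z|h(t,z)-h(0,z)|^3\le C\int(h(t,z)-h(0,z))^2dz\le C\,t\int_0^t\!\!\int h_t^2 .\tag{27}$$
By the ergodic theorem, the right side is $O(t^2)$ almost surely. Also
$$\xi_t/t\to w,\qquad h(t,\xi_t)/t\to y\qquad(|t|\to\infty),\qquad\qquad\mathcal A_\tau/\tau\to e\qquad(\tau\to\infty),$$
for invariant random variables $w,y,e$, with $Ew=v$ and $Ee\le e_0$.

On $\{w>0\}$, (27) gives $h(0,z)/z\to c:=y/w$. Applying Lemma 10 to the ergodic components, and using (6), we get
$$e\ge\hat L(c,w)\ \text{ on }\{w>0\},\qquad e\ge\Gamma_\infty+\theta_*w\ \text{ always}.\tag{28}$$

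*Step 2: currents through a fixed edge are small.* Take a window of rescaled length at most $\tau$, where $\tau\ge1$, and let $\mathsf e$ be its entropy. Take a site $x$ which is measurable at the start of the window. Use (18), centred at $x$, with $G=\pm\sqrt r\,\phi_r$. Its last two terms are $O(\tau)$, and $|h^n-h^n*\phi_r|\le r$. So (7) bounds the mean absolute increment of $\gamma\mathsf h(x)$ over the window by
$$2r+C(\gamma\mathsf e+\tau)/\sqrt r .$$
With $r=\tau^{2/3}$, this is $O(\tau^{2/3})$ on average over the windows. Summing over consecutive windows and letting $\tau\to\infty$ also gives
$$\sup_sE_Q|\mathsf h_s(0)-\mathsf h_0(0)|=o(\lambda).$$

*Step 3: the mass constraint.* Let
$$M_s=\min\Big(\max_{s'\le s}X_{s'},\ \lfloor v\lambda T\rfloor\Big),\qquad Y_s=\mathsf h_s(M_s)-m_nM_s .$$
By periodicity, $|Y_s-\mathsf h_s(0)|\le n$. Hence $\sup_sE_Q|Y_s-Y_0|=o(\lambda)$. Averaging increments over the uniform time $S$, we obtain
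$$\gamma E_Q[M_{S+\tau/\gamma^2}-M_S]\to v\tau,\qquad\gamma E_Q[Y_{S+\tau/\gamma^2}-Y_S]\to0 .\tag{29}$$

Put $g^n=\gamma(M_S-X_S)$ if $M_S<\lfloor v\lambda T\rfloor$, and $g^n=\infty$ otherwise. Pass to a joint limit $g\in[0,\infty]$, and let $\xi^*_\tau=\max_{[0,\tau]}\xi$. The probability that the level $\lfloor v\lambda T\rfloor$ is first reached inside the window tends to zero.

The increment of $Y$ has two parts. One is the change of height at the site $M_S$, which is controlled by Step 2. The other is the sum of $\eta-m_n$, at the end of the window, over the sites newly passed by $M$. So (29) and (8) give
$$E(\xi_\tau^*-g)^+=v\tau,\qquad E\int_g^{g\vee\xi^*_\tau}(h_z(\tau,z)-m)\,dz=O(\tau^{2/3}).$$
Divide by $\tau$, let $\tau\to\infty$ and use (27). With $\mathcal E=\{g<\infty,\ w>0\}$, this yields
$$E[w;\mathcal E]=v,\qquad E[cw;\mathcal E]=mv .$$
In particular $E[w;\mathcal E^c]=0$. By (28), and by Jensen's inequality in the variables $(w\mathbf 1_{\mathcal E},cw\mathbf 1_{\mathcal E})$,
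$$e_0\ge E[\hat L(c,w);\mathcal E]+\Gamma_\infty P(\mathcal E^c)\ge\hat L(m,v).$$
This proves (26). ∎

## 8. The lower bound

### 8.1 Following a prescribed path

**Lemma 11.** *Let $\Pi$ be an admissible law of the environment. Let $y^n$ be uniformly Lipschitz paths starting at $0$, and put $Z_s=\lfloor\lambda y^n_{s/n^2}\rfloor$. Suppose that $[\![|\eta^\ell_s(Z_s)-\bar a^n_{s/n^2}|]\!]\to0$ under $\Pi$, for deterministic functions $\bar a^n$ with values in $[0,1]$. Then, for every $\delta>0$,*
$$\frac1\lambda\log\mathbb P(\|x^n-y^n\|_\infty<\delta)\ge-\frac1\lambda\operatorname{Ent}(\Pi|\mathbb P^{\rm ex})-\int_0^TL(\bar a^n_t,\dot y^n_t)\,dt-o(1).$$

*Proof.* Fix $K$ and put $z_i=Z_{s_{iK}}$. Given the environment, let $W_i$ be the probability that the walk goes from $z_i$ to $z_{i+1}$ during $[s_{iK},s_{(i+1)K}]$ with at most $C_1K$ jumps. For large $C_1$, positivity of the rates gives $W_i\ge e^{-CK}$. By (7), the logarithm in the statement is at least
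$$-\operatorname{Ent}(\Pi|\mathbb P^{\rm ex})+\sum_iE_\Pi\log W_i-O(K).$$

The variable $W_i$ is a finite sum of iterated integrals. It is therefore continuous under weak convergence of the bounded, time-dependent rates at finitely many sites. By Lemma 3, for uniform $i$ it differs by $o(1)$, in probability, from the same quantity for the homogeneous walk of density $a_{iK}$.

We have
$$L(a,w)=\min\Big\{\sum_e\Big(r_e\log\frac{r_e}{\bar c_e(a)}-r_e+\bar c_e(a)\Big):\ r_e\ge0,\ \sum_er_ee=w\Big\}.$$
Prescribe $Kr_e+O(1)$ jumps in each direction $e$. Stirling's formula bounds the homogeneous probability below by
$$\exp\big\{-KL\big(a_{iK},(z_{i+1}-z_i)/K\big)-C\log K\big\}.$$
Use Jensen's inequality, (2), Lemma 3 and the hypothesis, and then let $K\to\infty$. ∎

In case (A), take $\Pi=\mathbb P^{\rm ex}$, $y^n=x$ and $\bar a^n_t=u(t,\beta x_t)$. The hypothesis holds by (F2), and (L) follows.

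### 8.2 Proof of (L) in case (B)

Fix $\epsilon>0$. Take a fine partition of $[0,T]$ such that $x$ is linear on each interval. Let $\omega$ bound the oscillation in time of $u$ over one interval. Consider an interval with slope $v$ and right endpoint $t$. Choose $p$ nearly optimal in (4), with $p=1$ if $\kappa=0$.

*Travelling.* By (3), there is a polygonal path $\xi$, periodic modulo $\mathbb Z^d$, whose mean velocity is close to $v/p$ and whose mean action is close to $\bar H^*_t(v/p)$. During a fraction $p$ of the interval, let $Z/n$ follow $\xi$, with macroscopic time accelerated by $\lambda/n$. The environment is not tilted in this period.

The law we are constructing is admissible, as is checked below. So (10) holds at the start of the period. By (F2), the local density along $Z$ is then asymptotically $u(s/n^2,Z_s/n)$. Moving $Z/n$ between two points of the torus takes macroscopic time $O(n/\lambda)=o(1)$. Lemma 11 now proves (L) when $\kappa=0$.

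*Waiting.* Let $d=2$ and $\kappa>0$. Choose $z\in\mathbb T^2$ and $a\in[\epsilon,1-\epsilon]$ nearly attaining $\bar\Gamma_t$, and put $\rho=u(t,z)$. For the rest of the interval, keep $Z$ at $\lfloor nz\rfloor$, which we take as the origin.

Choose a smooth $\varphi:[0,\infty)\to[0,1]$ with $\varphi(0)=1$, $\varphi=0$ on $[1-\epsilon,\infty)$, and $\int\varphi'^2\le1+2\epsilon$. Define a profile $\varrho$ and a field $E$ by
$$\sigma(\varrho(x))=\sigma(\rho)+(\sigma(a)-\sigma(\rho))\,\varphi\Big(\frac{\log(2+|x|)}{\log n}\Big),\qquad E_b=\frac{\nabla_b\varrho}{2\chi(\varrho(x))}.$$
Tilt the environment by $E$ during the waiting period. We have $|E_b|\le C/((1+|x|)\log n)$ and
$$\sum_b\chi(\varrho)E_b^2=\frac{2\pi+o(1)}{\log n}(\sigma(a)-\sigma(\rho))^2\int\varphi'^2 .\tag{30}$$
By (12), the total entropy is $O(n^2/\log n)=O(\lambda)$, so the law is admissible.

For $|x|\le2n^{1-\epsilon}$, let $\mathsf d(x)$ be the mean of $|\eta^\ell_s(x)-\varrho(x)|$, averaged over the waiting period. We claim that
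$$\max_x\mathsf d(x)\le C_\epsilon\,\omega+o(1).\tag{31}$$

Apply (13), with $w$ uniform on the cube of radius $\ell$ about $x$ and with $s_0$ the start of the period. The martingale term is negligible. By (10), the first term is within $\omega+o(1)$ of $\rho$ on average. If $E_b\alpha_b$ is replaced by $2\chi(\varrho)E_b=\nabla_b\varrho$, the integral becomes
$$\varrho\cdot(w-P_{s-s_0}w)=\varrho(x)-\rho+o(1)$$
for $s-s_0$ of order $n^2$.

To estimate the error in this replacement, move the cube average from $w$ onto $E_b\alpha_b$. Then use Lemma 6(a), (16), and the bound $\int_0^{T_n}|\nabla p_s(y)|\,ds\le C/(1+|y|)$ from (F1). Cubes centred within $3\ell$ of the origin contribute $O(1/\log n)$. We obtain
$$\mathsf d(x)\le\omega+o(1)+\frac{C}{\log n}\sum_y\frac{\mathsf d(y)}{(1+|x-y|)(1+|y|)} .$$

Let $\varpi(x)=(2+|x|)^{-B/\log n}$, which lies in $[e^{-B},1]$. Splitting the sum at $|y|=2|x|+2$ gives
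$$\frac1{\log n}\sum_y\frac{\varpi(y)}{(1+|x-y|)(1+|y|)}\le\Big(\frac CB+o(1)\Big)\varpi(x).$$
For large $B$, the integral operator is thus a contraction in the norm $\max|\mathsf d|/\varpi$. This proves (31).

By (31), the local density at the origin is $a$, up to a mean error $O(\omega)+o(1)$. Lemma 11 applies with an additional error $O(\omega)$, by the same proof and (2). By Lemma 6(a) and (31), we may also replace $\alpha_b$ by $2\chi(\varrho)$ in (12), with relative error $O(\omega)+o(1)$. In view of (30), the total cost of waiting, per unit time and at speed $\lambda$, is at most
$$L(a,0)+(1+2\epsilon)\frac{2\pi}\kappa(\sigma(a)-\sigma(\rho))^2+C_\epsilon\omega+o(1).$$
Add the travelling and waiting costs over all intervals. Let the mesh tend to zero, and then let $\epsilon\to0$. By (4), this proves (L). ∎

### 8.3 Proof of (L) in case (C)

By Lemma 1, we may assume that the slopes of $x$ are nonzero. It suffices to obtain the cost $\int\hat L(m,\dot x_t)\,dt$ for each $m\in(0,1)$. Conditioning on having $\lfloor mn\rfloor$ particles costs entropy $O(n)=o(\lambda)$. We describe the construction on a segment of slope $v>0$. Negative slopes are symmetric.

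*Step 1: the construction.* Choose a family of patterns as in (5). Divide the circle into arcs of relative lengths $p_iw_i/v$, and give arc $i$ the density $c_i$. This profile has mean $m$. Choose a configuration $\eta^*$ with $\lfloor mn\rfloor$ particles, whose particle count in every interval matches the profile up to $O(1)$.

Let $\delta=\delta_n\to0$ so slowly that $n/\delta^3=o(\lambda)$. Cut time into windows of length $\delta n^2$. In the first $\delta^2n^2$ units of each window, let $Z$ rest, and condition the environment to arrive at $\eta^*$. By (F4), this has total entropy $O(n/\delta^3)=o(\lambda)$.

In the rest of the window, concatenate copies of the patterns, with space unit $1/\gamma$ and time unit $1/\gamma^2$. Use pattern $i$ whenever a copy starts in arc $i$. During a copy of $(\tau,h,\xi)$, the path $Z$ follows $\xi$, and the environment is tilted by $E=\gamma\mathsf E$, where
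$$\mathsf E=\frac{h_{zz}-h_t}{2\chi(h_z)}.$$

By (12), the resulting law $\Pi$ is admissible. In each window, $Z$ makes a number of laps of order $\delta\lambda/n\to\infty$. It therefore spends a fraction $p_i+o(1)$ of the time in pattern $i$, and its mean velocity is $v+o(1)$.

*Step 2: an equation for the local limit.* Apply Lemma 7 to $\Pi$ and $Z$, and let $\pi$ be the limiting density. With probability tending to one, the time $S$ is far from the ends of its window and from the conditioning period, and $Z_S$ is at distance much larger than $\sqrt\delta\,n$ from the ends of its arc.

So the field seen from $(S,Z_S)$ converges to a periodic repetition $\mathsf E$ of a single pattern, with background $c$ and velocity $w>0$. This field is supported in a strip $|z-wt|\le C$. We claim that
$$\pi(t,\cdot)=c-\int_0^\infty\partial_ze^{r\partial_z^2}\big[2\chi(\pi)\mathsf E\big](t-r)\,dr .\tag{32}$$

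Use (13) with a smooth test function at scale $1/\gamma$, starting from the end of the latest conditioning period. The first term tends to $c$, and the martingale has variance $O(\gamma)$. By Lemma 7(b), the part of the integral with rescaled lag $r\le r_0$ converges to the corresponding part of (32).

It remains to bound the older contributions. Put $\Lambda=\gamma n$. At lag $r$, the field occupies a bounded interval at distance $D(r)$ behind the present position. Up to a bounded error, $D$ has slope between two positive constants. By (F1), the older contributions are at most
$$C\sum_{q\in\mathbb Z}\int_{r_0}^{\delta\Lambda^2}r^{-1}\exp\big(-|D(r)-q\Lambda|/\sqrt r\big)\,dr .$$
For $1\le q\le C\delta\Lambda$, the integral is $O((q\Lambda)^{-1/2})$, and these terms sum to $O(\sqrt\delta)$. For all other $q$ we have $|D(r)-q\Lambda|\ge c'(r+|q|\Lambda)-C$ for some $c'>0$. Those terms sum to at most $C\int_{r_0}^\infty r^{-1}e^{-c'\sqrt r}\,dr$. Letting $n\to\infty$ and then $r_0\to\infty$ proves (32).

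*Step 3: uniqueness.* Let $\pi^\circ$ be the density of the periodically repeated pattern. Its height perturbation is bounded and supported in the strip, so $\pi^\circ$ also solves (32). Hence $\pi-\pi^\circ=k_z$, where
$$k(t,\cdot)=\int_0^\infty e^{r\partial_z^2}\big[\mathsf b\,(\pi-\pi^\circ)\big](t-r)\,dr,\qquad\mathsf b=-2\mathsf E\,(1-\pi-\pi^\circ).$$

Let $B$ be a Brownian motion. Then $|k(t,z)|$ is at most a constant times the expected time that $z-wt+wr+\sqrt2B_r$ spends in $[-C,C]$. So $k$ is bounded, and it tends to zero as $z-wt\to+\infty$. It solves
$$k_t=k_{zz}+\mathsf bk_z$$
in $W^{1,2}_{p,\rm loc}$ for every $p<\infty$.

Let $d\mathsf Z_r=\mathsf b(t-r,\mathsf Z_r)\,dr+\sqrt2\,dB_r$, with $\mathsf Z_0=z$. By Itô's formula for Sobolev functions [K, Section 2.10], $k(t-r,\mathsf Z_r)$ is a bounded martingale. The process $\mathsf Z_r-w(t-r)$ has bounded drift, equal to $w>0$ outside a bounded interval. It therefore tends to $+\infty$ almost surely. So the martingale tends to zero, $k=0$, and $\pi=\pi^\circ$.

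*Step 4: conclusion.* By Lemma 7(b), the local density along $Z$ converges in mean to the one prescribed by the patterns. By (12) and Lemma 7(b), the entropy per unit time, divided by $\lambda$, converges to the time average of
$$\int\chi(\pi^\circ)\mathsf E^2\,dz=\int\frac{(h_t-h_{zz})^2}{4\chi(h_z)}\,dz .$$
Lemma 11 therefore gives the cost $\sum_ip_iA_i$ per unit time. Optimizing over the patterns on each segment, and then over $m$, proves (L). This completes the proof of Theorem 2. ∎

## References

[AFJV] L. Avena, T. Franco, M. Jara, F. Völlering, *Symmetric exclusion as a random environment: hydrodynamic limits*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015).

[AHR] L. Avena, F. den Hollander, F. Redig, *Large deviation principle for one-dimensional random walk in dynamic random environment: attractive spin-flips and simple symmetric exclusion*, Markov Process. Related Fields 16 (2010).

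[AJV] L. Avena, M. Jara, F. Völlering, *Explicit LDP for a slowed RW driven by a symmetric exclusion process*, Probab. Theory Related Fields 171 (2018); arXiv:1409.3013.

[BBM] J. Bourgain, H. Brezis, P. Mironescu, *$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg–Landau equation*, Publ. Math. IHÉS 99 (2004).

[CIPP] G. Contreras, R. Iturriaga, G. P. Paternain, M. Paternain, *Lagrangian graphs, minimizing measures and Mañé's critical values*, Geom. Funct. Anal. 8 (1998).

[CLL] C.-C. Chang, C. Landim, T.-Y. Lee, *Occupation time large deviations of two-dimensional symmetric simple exclusion process*, Ann. Probab. 32 (2004).

[DE] P. Dupuis, R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[HKT] M. Hilário, D. Kious, A. Teixeira, *Random walk on the simple symmetric exclusion process*, Comm. Math. Phys. 379 (2020).

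[HS] F. Huveneers, F. Simenhaus, *Random walk driven by the simple exclusion process*, Electron. J. Probab. 20 (2015).

[JM] M. Jara, O. Menezes, *Non-equilibrium fluctuations of interacting particle systems*, arXiv:1810.09526.

[K] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[KOV] C. Kipnis, S. Olla, S. R. S. Varadhan, *Hydrodynamics and large deviation for simple exclusion processes*, Comm. Pure Appl. Math. 42 (1989).

[LCL] C. Landim, C.-C. Chang, T.-Y. Lee, *A large deviations principle for the polar empirical measure in the two-dimensional symmetric simple exclusion process*, arXiv:1704.00971.

[Li] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[LL] G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LPV] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton–Jacobi equations*, manuscript, 1987.

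[MOS] E. Mossel, K. Oleszkiewicz, A. Sen, *On reverse hypercontractivity*, Geom. Funct. Anal. 23 (2013).

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[Y] H.-T. Yau, *Logarithmic Sobolev inequality for generalized simple exclusion processes*, Probab. Theory Related Fields 109 (1997).
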